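\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{itheorem}{Theorem}
\newtheorem*{icorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}
\newtheorem*{setup}{Setup}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbb{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Thick}{\mathbf{Thick}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Nt}{\mathbf{N}_{\mathrm{tac}}}
\newcommand{\Db}[1]{\mathbf{D}^b(\operatorname{mod} #1)}
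\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lto}{\longrightarrow}
\newcommand{\lotimes}{\otimes^{\mathbb{L}}}

\begin{document}

\title{The Left Adjoint for Totally Acyclic Complexes over Noetherian Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the semi-separated noetherian schemes $X$ for which the inclusion of the totally acyclic complexes into the pure derived category of flat sheaves has a left adjoint, so that the localisation sequence of Murfet and Salarian is a recollement. We show that this happens exactly when the category of totally acyclic complexes on $X[\eps]$ is compactly generated. It follows that the stable category of Gorenstein projective modules over a one-dimensional local ring need not be compactly generated. The method also extends the characterisation of Gorenstein schemes by total acyclicity to morphisms.
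\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Gorenstein homological algebra studies a singular ring through its totally acyclic complexes. To bring these to bear on an arbitrary complex $F$ one has to approximate $F$ by one of them. There are two ways to ask for this: by a universal map from a totally acyclic complex to $F$, or by a universal map in the other direction. Approximations of the first kind always exist. In this paper we decide, for each individual scheme, whether those of the second kind exist.

\begin{setup}
All rings are commutative and all sheaves are quasi-coherent. The letters $X$ and $Y$ denote semi-separated noetherian schemes, and $R$ denotes a noetherian ring.
\end{setup}

We work in the framework of Murfet and Salarian \cite{MS}. Let $\N(X)$ be the pure derived category of flat sheaves, that is, the homotopy category of flat sheaves modulo the pure acyclic complexes. Its full subcategory $\Nt(X)$ consists of the \emph{N-totally acyclic} complexes: those which are acyclic and remain so on tensoring with any injective sheaf. Over a ring of finite Krull dimension it is equivalent to the stable category of Gorenstein projective modules.

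Murfet and Salarian prove that the inclusion $\Nt(X)\lto\N(X)$ has a right adjoint \cite[Theorem 4.25]{MS}. Christensen, Estrada and Iacob \cite{CEI} obtain the corresponding result for homotopy categories over any scheme. A left adjoint is constructed in \cite[Propositions 6.13, 6.19]{MS} in two cases, namely when $X$ has a dualising complex and when all non-closed points are Gorenstein, and it is asked there whether one exists in general. For rings this amounts to asking whether products of Gorenstein flat modules are Gorenstein flat; see \cite[Theorem 5.7]{CFH} and \cite[Problem 4.12]{Survey}. Dai and Hu \cite{DH} recently gave a non-noetherian counterexample, and reformulated the question in terms of Mittag-Leffler conditions. Hua, Li and Zhang \cite{HLZ} gave noetherian counterexamples to the parallel statement about sums of Gorenstein injective modules.

Call an integral scheme \emph{generically Gorenstein} if it has a nonempty open Gorenstein subscheme, and give the closure of a point its reduced structure. Write $X[\eps]=X\times\Spec\ZZ[\eps]/(\eps^2)$. Our main result is the following.

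\begin{itheorem}
The following are equivalent:
\begin{itemize}
\item[(i)] The inclusion $\Nt(X)\lto\N(X)$ has a left adjoint.
\item[(ii)] The category $\Nt(X[\eps])$ is compactly generated.
\item[(iii)] The closure of every non-Gorenstein point of $X$ is generically Gorenstein, and for every local ring $A$ of $X$ the degreewise completion of an N-totally acyclic complex over $A$ is N-totally acyclic over $A$.
\end{itemize}
\end{itheorem}
\emph{Proof.} See Theorem \ref{thm:adjoint} and Theorem \ref{thm:eps}.
\vspace{0.3cm}

The condition on completions holds if the formal fibres over the non-Gorenstein points are Gorenstein (Proposition \ref{prop:fibres}). For such schemes, which include all those with quasi-excellent local rings, the criterion is therefore purely geometric. In general the condition on completions can be neither omitted nor replaced by the one on formal fibres (Examples \ref{ex:local} and \ref{ex:pinch}).

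The category $\Nt(X)$ is always well-generated, and it is compactly generated in the presence of a dualising complex \cite[Corollary 4.28, Proposition 6.11]{MS}. The theorem shows that some hypothesis is needed for the second statement.

\begin{icorollary}
There is a one-dimensional Cohen--Macaulay local ring whose stable category of Gorenstein projective modules is not compactly generated.
\end{icorollary}
\emph{Proof.} See Corollary \ref{cor:noncompact}.
\vspace{0.3cm}

In the other direction, for $\Nt(X)$ to be compactly generated it is enough that the conditions in (iii) hold at the symmetric singularities of $X$ (Theorem \ref{thm:symmetric}). We prove the converse only for schemes of the form $X[\eps]$. For affine schemes satisfying (i) we also describe the compact objects (Proposition \ref{prop:compacts}).

The difficulty in proving that (i) implies (iii) is that one must produce N-totally acyclic complexes on the given scheme, about which nothing is assumed. We do this with a finiteness invariant of derived fibres. The same invariant generalises another theorem of Murfet and Salarian \cite[Theorem 4.31]{MS}, which goes back to Iyengar and Krause \cite{IK}: acyclicity and N-total acyclicity agree precisely on Gorenstein schemes. That theorem is the case $X=\Spec\ZZ$ of part (i) below.

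\begin{itheorem}
Let $f:Y\lto X$ have finite flat dimension at every point. Call an acyclic complex of flat sheaves on $Y$ \emph{totally acyclic over $X$} if, on stalks, it remains acyclic on tensoring with derived pullbacks of injectives.
\begin{itemize}
\item[(i)] Total acyclicity over $X$ implies N-total acyclicity if and only if $f$ is Gorenstein.
\item[(ii)] N-total acyclicity implies total acyclicity over $X$ if and only if $f$ is Gorenstein at every point lying over a non-Gorenstein point of $X$.
\end{itemize}
\end{itheorem}
\emph{Proof.} See Theorem \ref{thm:morphism}.

\section{Background and notation}

\begin{chunk}\label{ch:pure}\textbf{The pure derived category.}
We take the following facts from \cite{Neeman08,Murfet,MS}. The category $\N(X)$ is compactly generated, and N-total acyclicity can be checked on stalks. If $j:U\lto X$ is the inclusion of an affine open subset, then $j_*:\N(U)\lto\N(X)$ is a fully faithful right adjoint to restriction, and it preserves coproducts and N-total acyclicity. In $\N(R):=\N(\Spec R)$ products and coproducts are formed degreewise, and morphisms out of a complex of projectives are homotopy classes of cochain maps. A complex of flat $R_\p$-modules is N-totally acyclic over $R_\p$ if and only if it is so over $R$.

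Let $\mathcal{D}$ be the kernel of a coproduct-preserving homological functor on $\N(X)$. Then $\mathcal{D}\lto\N(X)$ has a left adjoint if and only if $\mathcal{D}$ is closed under products, and in that case $\mathcal{D}$ is compactly generated. This is \cite[Lemma 6.17]{MS} for $\mathcal{D}=\Nt(X)$. The proof given there uses only the right adjoint supplied by Margolis' theorem \cite[Theorem 4.24]{MS}.
\end{chunk}

\begin{chunk}\label{ch:coeff}\textbf{Coefficients.}
Let $F$ be a complex of flat $R$-modules. For $L$ with bounded cohomology, $F\otimes L$ always means the tensor product with a \emph{bounded} complex representing $L$. This gives an object of the derived category of $R$, and is a triangulated functor of $L$ and of $F\in\N(R)$. It is not the derived tensor product.

For $L\in\Db R$ let $\Phi L=\Hom_R(P,R)$, where $P$ is a resolution of $L$ by finite free modules. Then $\Phi$ is a duality between $\Db R$ and the compact objects of $\N(R)$, and
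\[
\Hom_{\N(R)}(\Phi L,\Sigma^nF)\cong H^n(F\otimes L);
\]
see \cite{Jorgensen,IK,Neeman08}. In particular $H^*(-\otimes L)$ commutes with products.

Given a thick subcategory $\cS\subseteq\Db R$, let $\cS^\perp\subseteq\N(R)$ consist of those $F$ with $F\otimes L$ acyclic for all $L\in\cS$. By Neeman's localisation theorem, in the form \cite[Proposition 1.7]{IK}, the inclusion of $\cS^\perp$ has a left adjoint. This adjoint induces an equivalence up to direct summands from $(\Db R/\cS)^{\mathrm{op}}$ to the compact objects of $\cS^\perp$. Hence \emph{a morphism $\varphi$ vanishes in $\Db R/\cS$ if and only if $H^*(F\otimes\varphi)=0$ for all $F\in\cS^\perp$.}
\end{chunk}

\begin{chunk}\label{ch:koszul}\textbf{Koszul complexes.}
For a finite sequence $\ba$ in $R$ we write $K(\ba)$ for the Koszul complex and $\Gamma(\ba)=\bigotimes_i(R\to R_{a_i})$ for the stable Koszul complex. Up to a shift, $\Gamma(\ba)$ is a direct limit of the complexes $K(\ba^n)$.

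For a prime $\p$ let $K_\p$ be the Koszul complex over $R_\p$ on generators of the maximal ideal, let $E_\p$ be the injective envelope of $R/\p$, and set
\[
J_\p=K_\p\otimes E_\p\in\Db{R_\p}.
\]
We use the same notation for points of a scheme. If $H^*(W)$ is $(\ba)$-power torsion, then $W$ is acyclic if and only if $K(\ba)\otimes W$ is. Applying this at a minimal prime of the support of $H^*(W)$, we see that an arbitrary complex $W$ is acyclic if and only if $K_\p\otimes W$ is acyclic for all $\p$.
\end{chunk}

\begin{definition}
A complex $F$ of flat sheaves is \emph{$x$-acyclic} if $F_x\otimes E_x$ is acyclic, or equivalently if $F_x\otimes J_x$ is acyclic. Thus an acyclic $F$ is N-totally acyclic if and only if it is $x$-acyclic for all $x\in X$.

A \emph{test complex} at $\p$ is an object $M\in\Db R$ with support $V(\p)$ such that $M_\p$ has finite injective dimension.
\end{definition}

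Test complexes exist. Take generators $\ba$ of $\p$ and $M'\in\Db R$ with $M'_\p\cong J_\p$, and set $M=K(\ba)\otimes M'$.

\begin{lemma}\label{lem:test}
Let $0\neq L\in\Db{R_\p}$ have finite injective dimension and cohomology of finite length. Then $\Thick(L)=\Thick(J_\p)$. In particular $F$ is $\p$-acyclic if and only if $F_\p\otimes L$ is acyclic, and $L$ is perfect if and only if $R_\p$ is Gorenstein.
\end{lemma}
\begin{proof}
The Matlis dual of $L$ is perfect, so $L\cong P\otimes E_\p$ for a nonzero perfect complex $P$ with cohomology of finite length. By the Hopkins--Neeman theorem \cite{Neeman92}, perfect complexes with the same support generate the same thick subcategory, so $\Thick(P)=\Thick(K_\p)$. Finally, $J_\p$ is perfect if and only if $K_\p$ has finite injective dimension, and this holds if and only if $R_\p$ is Gorenstein.
\end{proof}

\begin{lemma}\label{lem:point}
Let $x\in X$ and $B=\OO_{X,x}$. Let $\cS\subseteq\Db B$ be a thick subcategory containing $B$, and let $L\in\Db B$ be an object outside $\cS$ with cohomology of finite length. There is an acyclic complex $F$ of flat sheaves such that $F_x\in\cS^\perp$, the complex $F_x\otimes L$ is not acyclic, and $K_z\otimes F_z$ is contractible for all $z\neq x$.
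\end{lemma}
\begin{proof}
By \ref{ch:coeff} there is $G\in\cS^\perp$ with $G\otimes L$ not acyclic. By \ref{ch:koszul} the complex $K_x\otimes G$ has the same two properties. Let $F$ be its direct image along the flat affine monomorphism $\Spec B\lto X$. For $z\neq x$ write $\Spec B\times_X\Spec\OO_{X,z}=\Spec B'$. The maximal ideals of the two local rings together generate the unit ideal of $B'$. Hence $K_x\otimes B'\otimes K_z$ is contractible, and so is $K_z\otimes F_z$.
\end{proof}

\begin{chunk}\label{ch:derived}\textbf{Derived rings.}
A \emph{derived ring} is a connective $\mathbb{E}_\infty$-algebra over $\ZZ$; our reference is \cite[\S7.2.4]{Lurie}. We write $\pi_i=H^{-i}$. A derived ring $\Lambda$ is \emph{noetherian} if $\pi_0\Lambda$ is noetherian and each $\pi_i\Lambda$ is finite over $\pi_0\Lambda$. Two facts are needed.

First, over a noetherian $\Lambda$ every bounded module $N$ with finitely generated homotopy is \emph{almost perfect}: there are maps $P\lto N$ with $P$ perfect and with cone as highly connective as we please.

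Second, there is the Hilbert basis theorem \cite[Proposition 7.2.4.31]{Lurie}. A connective algebra $\Lambda'$ over a noetherian $\Lambda$ is almost of finite presentation if and only if it is noetherian and $\pi_0\Lambda'$ is of finite type over $\pi_0\Lambda$. Being almost of finite presentation means that, for each $c$, algebra maps out of $\Lambda'$ commute with filtered colimits of algebras with $\pi_{>c}=0$.
\end{chunk}

\section{Derived fibres}

\begin{setup}
In this section all tensor products are derived, and $(B,\n,k)$ is a noetherian local ring. We write $K,E,J$ for $K_\n,E_\n,J_\n$, and $(-)^\vee=\RHom_B(-,E)$.
\end{setup}

\begin{definition}
A \emph{derived quotient} of $B$ is a nonzero derived $B$-algebra $T$ such that $B\lto\pi_0T$ is surjective and $\bigoplus_i\pi_iT$ is finite over $B$. The spaces $\Ext^i_T(k,T)$ are then finite-dimensional and vanish for $i\ll0$. We call $T$ \emph{Gorenstein} if they also vanish for $i\gg0$.

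An object $L\in\Db B$ is \emph{$T$-split} if the $T$-modules $T\otimes_BL$ and $\RHom_B(T,L)$ are both direct sums of shifts of $T$.
\end{definition}

Together with Lemma \ref{lem:point}, the next proposition is our source of N-totally acyclic complexes.

\begin{proposition}\label{prop:obstruction}
Let $T$ be a derived quotient of $B$, and suppose that $B$ and $M\in\Db B$ are $T$-split.
\begin{itemize}
\item[(i)] If $T$ is Gorenstein and $\RHom_B(T,M)$ is bounded, then $M$ has finite injective dimension.
\item[(ii)] If $T$ is not Gorenstein, then $J\notin\Thick(B,M)$.
\item[(iii)] If $T$ is not Gorenstein and $M$ is not perfect, then $K\otimes M\notin\Thick(B,J)$.
\end{itemize}
\end{proposition}
\begin{proof}
$(i)$ Here $\RHom_B(T,M)$ is a finite sum of shifts of $T$. Therefore $\RHom_B(k,M)\cong\RHom_T(k,\RHom_B(T,M))$ is bounded.

$(ii)$ Set $\Psi(L)=k\otimes_T\RHom_B(T,L)$. The complexes $L$ with $\pi_i\Psi(L)=0$ for $i\gg0$ form a thick subcategory, which contains $B$ and $M$ because they are $T$-split. On the other hand
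\[
\Psi(E)=k\otimes_TT^\vee\cong\RHom_T(k,T)^\vee ,
\]
since $k$ is almost perfect over $T$ and $T$ is bounded. This has homotopy in arbitrarily high degrees. It is a complex of $k$-vector spaces, so $\Psi(J)=K\otimes\Psi(E)$ is a nonzero sum of shifts of it, and $J$ lies outside the subcategory.

$(iii)$ Set $\Theta(L)=\RHom_T(k,T\otimes_BL)$. The complexes $L$ with every $\pi_i\Theta(L)$ finite-dimensional form a thick subcategory, which contains $B$.

We claim that it contains $E$, and hence $J$. Write $\RHom_B(T,B)\cong\bigoplus_n\Sigma^{-n}T^{\mu_n}$. Each $\mu_n$ is finite, because the left side has finitely generated homotopy groups. Since $T$ is almost perfect over $B$, there are isomorphisms of $T$-modules
\[
T\otimes_BE\cong\RHom_B(T,B)^\vee\cong\prod_n\Sigma^n(T^\vee)^{\mu_n}.
\]
As $\RHom_T(k,T^\vee)\cong k$, we get $\Theta(E)\cong\prod_n\Sigma^nk^{\mu_n}$, which proves the claim.

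Now write $T\otimes_BM\cong\bigoplus_n\Sigma^nT^{\beta_n}$. Tensoring with $k$ shows that the $\beta_n$ are the Betti numbers of $M$, so $\beta_n\neq0$ for all $n\gg0$. The sum is also a product, because $T$ is bounded. Hence
\[
\pi_0\Theta(M)\cong\prod_n\Ext^n_T(k,T)^{\beta_n},
\]
which is infinite-dimensional. As in $(ii)$, the complex $\Theta(K\otimes M)$ is a nonzero sum of shifts of $\Theta(M)$, so $K\otimes M$ lies outside the subcategory.
\end{proof}

Split objects arise by base change.

\begin{lemma}\label{lem:basechange}
Let $\Lambda\lto C$ be a morphism of bounded noetherian derived rings, of finite flat dimension. Suppose that $\pi_0\Lambda$ is local with residue field $k_0$, and set $T=k_0\otimes_\Lambda C$. For a bounded $\Lambda$-module $N$ there are isomorphisms of $T$-modules
\begin{align*}
T\otimes_C(C\otimes_\Lambda N)&\cong T\otimes_{k_0}(k_0\otimes_\Lambda N),\\
\RHom_C(T,C\otimes_\Lambda N)&\cong T\otimes_{k_0}\RHom_\Lambda(k_0,N).
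\end{align*}
In particular both modules are direct sums of shifts of $T$.
\end{lemma}
\begin{proof}
The first isomorphism is clear. The second says that the canonical map
\[
C\otimes_\Lambda\RHom_\Lambda(P,N)\lto\RHom_\Lambda(P,C\otimes_\Lambda N)
\]
is an isomorphism for $P=k_0$. It is one for perfect $P$. There is a constant $d$ such that both sides have $\pi_{>d-n}=0$ whenever $P$ is $n$-connective. So it is an isomorphism for almost perfect $P$.
\end{proof}

A noetherian ring need not be fibred over anything. The next result shows that, near the generic point of any closed subset, it behaves as if it were.

\begin{proposition}\label{prop:generic}
Let $\p$ be a prime of $R$. There are a test complex $M$ at $\p$ and an element $g\notin\p$ with the following property. For each prime $\q\supseteq\p$ with $g\notin\q$, there is a derived quotient $T$ of $R_\q$ such that
\begin{itemize}
\item[(i)] $R_\q$ and $M_\q$ are $T$-split, and $\RHom_{R_\q}(T,M_\q)$ is bounded;
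\item[(ii)] $T$ is Gorenstein if and only if $(R/\p)_\q$ is Gorenstein.
\end{itemize}
\end{proposition}
\begin{proof}
Let $S=R/\p$, with fraction field $\kappa$ of characteristic $\ell\geq0$. Choose generators $\ba=a_1,\ldots,a_c$ of $\p$ with $a_1=\ell$. Form the derived ring $C=R\otimes_{\ZZ[t_1,\ldots,t_c]}\ZZ$, where $t_i$ maps to $a_i\in R$ and to $0\in\ZZ$. Its underlying complex is $K(\ba)$. Thus $\pi_0C=S$ and $\pi_{>c}C=0$, and there is an isomorphism of $C$-modules
\begin{equation}\label{eq:selfdual}
\RHom_R(C,R)\cong\Sigma^{-c}C.
\end{equation}

\emph{Step 1: $C_\p$ is a $\kappa$-algebra.} The homotopy of $C_\p$ has finite length, so $C_\p\cong\widehat{R_\p}\otimes_RC$. We apply Cohen's structure theorem. If $\ell=0$, use a coefficient field of $\widehat{R_\p}$. If $\ell>0$, there is a map $W\lto\widehat{R_\p}$ from a Cohen ring of $\kappa$, and it induces $\kappa\cong W\otimes_{\ZZ[t_1]}\ZZ\lto C_\p$. In both cases the map is the identity on $\pi_0$.

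\emph{Step 2: a model over a regular ring.} Attaching finitely many cells of positive dimension to $\kappa$, we obtain a $\kappa$-algebra $\Lambda'$ and a map $\Lambda'\lto C_\p$ which is bijective on $\pi_{\leq c}$. Finitely many cells suffice because, by \ref{ch:derived}, all homotopy groups that occur are finite-dimensional. The attaching maps are defined over a finitely generated subring $S_0\subseteq\kappa$. So $\Lambda'\cong\kappa\otimes_{S_0}\Lambda''$ for a noetherian $S_0$-algebra $\Lambda''$ with $\pi_0\Lambda''=S_0$.

Set $\Lambda=\tau_{\leq c}\Lambda''$. Since $\kappa$ is flat over $S_0$, we have $\kappa\otimes_{S_0}\Lambda\cong C_\p$. After inverting an element of $S_0$, we may assume that $S_0$ is regular and that each $\pi_i\Lambda$ is finite free over $S_0$. By \ref{ch:derived} the algebra $\Lambda$ is almost of finite presentation over $\ZZ$, so $\Lambda\lto C_\p$ factors through $C_g$ for some $g\notin\p$.

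\emph{Step 3: after replacing $g$ by a multiple, $C_g\otimes_\Lambda S_0\cong S_g$.} Call the left side $S'$. It is almost perfect over $C_g$, so its homotopy groups are finite over $S_g$. Moreover $\pi_0S'=S_g$ and $S'_\p\cong\kappa$. We may therefore assume that $\pi_iS'=0$ for $0<i\leq c+1$.

Suppose that $m>c+1$ is least with $\pi_mS'\neq0$. The fibre of $C_g\lto S'$ is $C_g\otimes_\Lambda\tau_{\geq1}\Lambda$. It is a finite extension of copies of $\Sigma^iS'$ with $1\leq i\leq c$, so its $\pi_{m-1}$ vanishes. Hence $0=\pi_mC_g$ surjects onto $\pi_mS'$, a contradiction.

It follows that $C_g$ has finite flat dimension over $\Lambda$. Indeed a discrete $\Lambda$-module $N$ is an $S_0$-module, we have $C_g\otimes_\Lambda N\cong S_g\otimes_{S_0}N$, and $S_0$ has finite global dimension.

\emph{Step 4: the test complex.} Let $M=K(\ba)\otimes M'$ with $M'_\p\cong J_\p$, and let $\omega=\RHom_{S_0}(\Lambda,S_0)$. Since $\p$ maps to zero in $\pi_0C$, the $C_\p$-module $C_\p\otimes_RM$ is a finite sum of shifts of $D:=C_\p\otimes_RE_\p$. By \eqref{eq:selfdual} we have $\RHom_{C_\p}(\kappa,D)\cong\Sigma^c\kappa$. By Nakayama's lemma the $\kappa$-linear dual of $D$ is therefore a shift of $C_\p$. So $D$ is a shift of $\RHom_\kappa(C_\p,\kappa)\cong C_\p\otimes_\Lambda\omega$.

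Thus there is a finite sum $N$ of shifts of $\omega$ such that $C_g\otimes_RM$ and $C_g\otimes_\Lambda N$ are isomorphic at $\p$. Both are bounded and almost perfect over $C_g$. After replacing $g$ by a multiple, we may assume that
\[
C_g\otimes_RM\cong C_g\otimes_\Lambda N.
\]

\emph{Step 5: the fibre.} Given $\q$, localise $S_0$ and $\Lambda$ at the preimage of $\q S_g$ in $S_0$. Let $k_0$ be the residue field, and set
\[
T=k_0\otimes_\Lambda C_\q\cong k_0\otimes_{S_0}S_\q.
\]
This is a derived quotient of $R_\q$. For $L=R_\q$ or $M_\q$, equation \eqref{eq:selfdual} gives
\[
T\otimes_{R_\q}L\cong T\otimes_{C_\q}(C\otimes_RL),\qquad
\RHom_{R_\q}(T,L)\cong\Sigma^{-c}\RHom_{C_\q}(T,C\otimes_RL).
\]
So $L$ is $T$-split by Lemma \ref{lem:basechange}. Since $S_0$ is regular, $\RHom_\Lambda(k_0,\omega)\cong\RHom_{S_0}(k_0,S_0)$ is a shift of $k_0$. The lemma then shows that $\RHom_{R_\q}(T,M_\q)$ is bounded, which proves $(i)$.

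For the same reason $\RHom_{S_\q}(T,S_\q)$ is a shift of $T$. Hence $\RHom_{S_\q}(k,S_\q)$ is a shift of $\RHom_T(k,T)$, where $k$ is the residue field at $\q$. This proves $(ii)$.
\end{proof}

\section{Gorensteinness of morphisms}

\begin{setup}
In this section $f:Y\lto X$ is a morphism such that $\OO_{Y,y}$ has finite flat dimension over $\OO_{X,f(y)}$ for every $y\in Y$. Given $y$, we write $x=f(y)$, $A=\OO_{X,x}$ and $B=\OO_{Y,y}$, and set
\[
T_y=k(x)\lotimes_AB,\qquad N_y=K_y\otimes_B(B\lotimes_AJ_x).
\]
\end{setup}

\begin{definition}
The morphism $f$ is \emph{Gorenstein at $y$} if the derived quotient $T_y$ of $B$ is Gorenstein. A complex $F$ of flat sheaves on $Y$ is \emph{totally acyclic over $X$} if it is acyclic and $F_y\otimes_B(B\lotimes_AI)$ is acyclic for every $y\in Y$ and every injective $A$-module $I$.
\end{definition}

For flat $f$ these conditions say that the fibre is Gorenstein at $y$, and that each $F_y$ is N-totally acyclic over $A$. In general the first is the Gorenstein condition of Avramov and Foxby, expressed through the Bass series of the derived fibre; see \cite{AF92} and \cite[\S7]{AF97}. If $X=\Spec\ZZ$, they say that $B$ is Gorenstein and that $F$ is acyclic.

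\begin{lemma}\label{lem:relative}
Let $F$ be a complex of flat sheaves on $Y$, and let $y\in Y$.
\begin{itemize}
\item[(i)] For $\p\in\Spec A$, the complex $W=F_y\otimes_B(B\lotimes_AE_\p)$ is acyclic if and only if $F_\q\otimes N_\q$ is acyclic for all $\q\in\Spec B$ lying over $\p$.
\item[(ii)] If $f$ is Gorenstein at $y$, then $F_y\otimes N_y$ is acyclic if and only if $F$ is $y$-acyclic.
\item[(iii)] If $A$ is Gorenstein and $F$ is acyclic, then $F_y\otimes N_y$ is acyclic.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ By \ref{ch:koszul}, the complex $W$ is acyclic if and only if $K_{\p'}\otimes_AK_\q\otimes_BW$ is acyclic for every $\q\in\Spec B$, where $\p'=\q\cap A$. The latter complex is acyclic if $\p'\neq\p$, and is $F_\q\otimes N_\q$ if $\p'=\p$.

$(ii)$ Set $M=B\lotimes_AJ_x$. By Lemma \ref{lem:basechange}, both $B$ and $M$ are $T_y$-split and $\RHom_B(T_y,M)$ is bounded. So $N_y$ has finite injective dimension by Proposition \ref{prop:obstruction}(i), and Lemma \ref{lem:test} applies.

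$(iii)$ In this case $N_y$ is perfect.
\end{proof}

\begin{theorem}\label{thm:morphism}
For complexes of flat sheaves on $Y$ the following hold.
\begin{itemize}
\item[(i)] Every complex which is totally acyclic over $X$ is N-totally acyclic if and only if $f$ is Gorenstein at every point.
\item[(ii)] Every N-totally acyclic complex is totally acyclic over $X$ if and only if $f$ is Gorenstein at every $y$ for which $\OO_{X,f(y)}$ is not Gorenstein.
\end{itemize}
\end{theorem}
\begin{proof}
Injective modules are sums of modules $E_\p$. By Lemma \ref{lem:relative}(i), an acyclic $F$ is therefore totally acyclic over $X$ if and only if $F_y\otimes N_y$ is acyclic for all $y$. The rest of that lemma gives both ``if'' statements.

Suppose that $f$ is not Gorenstein at $y$, and set $M=B\lotimes_AJ_x$. By Proposition \ref{prop:obstruction}(ii) we have $J_y\notin\Thick(B,M)$. Lemma \ref{lem:point} provides a complex which is totally acyclic over $X$ but not $y$-acyclic.

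Suppose in addition that $A$ is not Gorenstein. Then $J_x$ is not perfect. Neither is $M$, which has the same Betti numbers. By Proposition \ref{prop:obstruction}(iii) we have $N_y\notin\Thick(B,J_y)$, and Lemma \ref{lem:point} provides an N-totally acyclic $F$ with $F_y\otimes N_y$ not acyclic.
\end{proof}

\begin{remark}
Part (ii) shows that restriction of scalars along a faithfully flat map need not preserve N-total acyclicity, contrary to Proposition 4.9(ii) in the arXiv version of \cite{MS}. The proof of that statement rests on Lemma 3.10 there, which fails for the inclusion of a field in a non-Gorenstein finite algebra. We use neither statement.
\end{remark}

\section{Existence of the left adjoint}

For a complex $F$ of flat modules over a noetherian local ring $A$, let $\widehat F$ denote its degreewise completion at the maximal ideal. This is a complex of flat $\widehat A$-modules \cite[Tag 0AGW]{Stacks}, and hence of flat $A$-modules.

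\begin{definition}
A prime $\p$ of $R$ is \emph{stable} if every product of N-totally acyclic complexes over $R$ is $\p$-acyclic. A point $x\in X$ is \emph{stable} if it is stable in every affine open neighbourhood. We also consider two conditions on $x$:
\begin{itemize}
\item[(G)] Either $\OO_{X,x}$ is Gorenstein, or the closure of $x$ is generically Gorenstein.
\item[(C)] For every specialisation $y$ of $x$ and every $F\in\Nt(\OO_{X,y})$, the complex of $\OO_{X,y}$-modules $\widehat F$ is $x$-acyclic.
\end{itemize}
\end{definition}

We will show that these conditions govern stability, beginning with three lemmas.

\begin{lemma}\label{lem:uniform}
Let $M$ be a test complex at $\p$. Then $\p$ is stable if and only if a single element $s\notin\p$ annihilates $H^*(F\otimes M)$ for all $F\in\Nt(R)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:test}, a product $\prod_iF_i$ is $\p$-acyclic if and only if $\prod_iH^n(F_i\otimes M)$ vanishes at $\p$ for each $n$. This holds if $s$ exists. Otherwise choose, for each $s\notin\p$, a complex $F_s\in\Nt(R)$ and a class $w_s\in H^0(F_s\otimes M)$ with $sw_s\neq0$. The family $(w_s)$ is nonzero at $\p$.
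\end{proof}

\begin{lemma}\label{lem:torsion}
Let $M$ be a test complex at $\p$, and let $s\notin\p$. Let $P\in\N(R)$ be acyclic, and $\q$-acyclic for all $\q\supsetneq\p$. Then there is a map $P'\lto P$ with $P'\in\Nt(R)$ such that every $s$-power torsion element of $H^*(P\otimes M)$ lifts to $H^*(P'\otimes M)$.
\end{lemma}
\begin{proof}
Let $\ba$ generate $\p$, and set $P'=\Gamma(\ba,s)\otimes P$. This is acyclic. It is $\q$-acyclic for $\q\supseteq(\p,s)$ because $P$ is, and for the other primes because $\Gamma(\ba,s)\otimes E_\q$ is acyclic. Since $\Gamma(\ba)\otimes M\cong M$, the complex $P'\otimes M$ is the fibre of $P\otimes M\lto(P\otimes M)_s$.
\end{proof}

\begin{lemma}\label{lem:completion}
Let $A$ be a noetherian local ring whose maximal ideal is generated by $\ba$. Let $F$ be a complex of flat $A$-modules, and let $L\in\Db A$.
\begin{itemize}
\item[(i)] If $L$ has cohomology of finite length, then $F\otimes L\cong\widehat F\otimes L$.
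\item[(ii)] In general $\widehat F\otimes L$ is the homotopy limit of the complexes $F\otimes K(\ba^n)\otimes L$.
\item[(iii)] If $F$ is N-totally acyclic over $A$, then $\widehat F$ is N-totally acyclic over $\widehat A$.
\end{itemize}
\end{lemma}
\begin{proof}
Part $(i)$ reduces to the case where $L$ is the residue field, which is clear.

For $L'\in\Db{\widehat A}$, the terms of $W=\widehat F\otimes_{\widehat A}L'$ are cokernels of maps of complete modules. So $W$ is derived complete, and is the homotopy limit of the $K(\ba^n)\otimes W$; see \cite[Tag 091N]{Stacks}. With $(i)$ this gives $(ii)$.

It also shows that $W$ is acyclic as soon as $K(\ba)\otimes W$ is. Let $D$ be a dualising complex for $\widehat A$, and let $E$ be the injective envelope of the residue field. Then $K(\ba)\otimes D$ is a shift of $K(\ba)\otimes E$. If $F$ is N-totally acyclic, it follows from $(i)$ that $\widehat F$ and $\widehat F\otimes_{\widehat A}D$ are acyclic. Now apply Lemma \ref{lem:test} to $K_\q\otimes D$, for each prime $\q$ of $\widehat A$.
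\end{proof}

\begin{proposition}\label{prop:fibres}
Condition \textup{(C)} holds at $x$ if $\OO_{X,x}$ is Gorenstein. It also holds if, for each specialisation $y$ of $x$, the fibre of $\Spec\widehat{\OO_{X,y}}\lto X$ over $x$ is Gorenstein.
\end{proposition}
\begin{proof}
Combine Lemma \ref{lem:completion}(iii) with Lemma \ref{lem:relative}, applied to the completion of $\OO_{X,y}$.
\end{proof}

\begin{proposition}\label{prop:necessary}
A stable prime $\p$ of $R$ satisfies \textup{(G)} and \textup{(C)}.
\end{proposition}
\begin{proof}
Take $M$ and $g$ as in Proposition \ref{prop:generic}, and $s$ as in Lemma \ref{lem:uniform}.

Let $\q\supseteq\p$ and $F\in\Nt(R_\q)$, and let $\ba$ generate $\q$. Each $F\otimes K(\ba^n)$ is N-totally acyclic over $R$. By Lemma \ref{lem:completion}(ii) and the Milnor sequence, $s^2$ annihilates $H^*(\widehat F\otimes M)$. This proves (C).

Suppose that $R_\p$ is not Gorenstein, so that $M_\p$ is not perfect. We claim that $(R/\p)_{sg}$ is Gorenstein. Otherwise there is $\q\supseteq\p$ with $sg\notin\q$ and with $(R/\p)_\q$ not Gorenstein. Propositions \ref{prop:generic} and \ref{prop:obstruction}(iii) give $K_\q\otimes M_\q\notin\Thick(R_\q,J_\q)$. By Lemma \ref{lem:point} there is $F\in\Nt(R)$ with $H^*(F\otimes M)_\q\neq0$. This is impossible, because $s$ annihilates that module and is invertible in $R_\q$.
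\end{proof}

\begin{proposition}\label{prop:sufficient}
Suppose that $\p\in\Spec R$ satisfies \textup{(G)} and \textup{(C)}, and that all primes strictly containing $\p$ are stable. Then $\p$ is stable.
\end{proposition}
\begin{proof}
If $R_\p$ is Gorenstein, then $J_\p$ is perfect and every acyclic complex is $\p$-acyclic. Assume that it is not. By (G) and Propositions \ref{prop:generic} and \ref{prop:obstruction}(i), there are a test complex $M$ and $g\notin\p$ such that $M_\q$ has finite injective dimension whenever $g\notin\q$. Write $h(F)=H^*(F\otimes M)$. Then $h(F)$ is $g$-power torsion for all $F\in\Nt(R)$.

Say that $s\notin\p$ \emph{works at} a prime $\q$ if $s\,h(F)_\q=0$ for all $F\in\Nt(R)$. Let $U$ be the set of primes at which some element works. It contains the complement of $V(\p)$.

\emph{Step 1: one element works on all of $U$.} Let $s$ work at $\q$. We may assume that $g$ divides $s$. We claim that there is $t\notin\q$ such that
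\begin{equation}\label{eq:claim}
s^2w=0\ \Longrightarrow\ tsw=0\qquad\text{for all $F\in\Nt(R)$ and $w\in h(F)$.}
\end{equation}
If not, choose for each $t\notin\q$ a complex $F_t\in\Nt(R)$ and a class $w_t\in h(F_t)$ of degree zero violating \eqref{eq:claim}. Let $P=\prod_tF_t$. The class $w=(w_t)\in h(P)$ is killed by $s^2$, and $sw$ is nonzero at $\q$. Since the primes strictly containing $\p$ are stable, Lemma \ref{lem:torsion} lifts $w$ to $h(P')$ for some $P'\in\Nt(R)$. This contradicts the choice of $s$, and proves the claim.

By \eqref{eq:claim}, the elements $s$ and $s^2$ have the same kernel on $h(F)_t$. This module is $s$-power torsion, so $s$ annihilates it. Thus $s$ works on a neighbourhood of $\q$. Since $U$ is quasi-compact, a finite product of such elements works on all of $U$. From now on $s$ denotes this product.

\emph{Step 2: $U=\Spec R$.} Suppose that $\q$ is minimal among the primes outside $U$. Then $\q\supseteq\p$. Let $A=R_\q$, and let $\ba=a_1,\ldots,a_r$ generate its maximal ideal.

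We claim that some $s'\notin\p$ annihilates $h(K(\ba^n)\otimes F)$ for all $n$ and all $F\in\Nt(A)$. By Lemma \ref{lem:completion}(i) we may replace $F$ by $\widehat F$ here. If the claim fails, the proof of Lemma \ref{lem:uniform} gives a product $P$ of complexes of the form $K(\ba^n)\otimes\widehat F$ which is not $\p$-acyclic. The terms of $P$ are flat and complete. Each factor is acyclic and $\q$-acyclic, by Lemma \ref{lem:completion}(i). So is $P$, because $J_\q\in\Db A$. Hence $\Gamma(\ba)\otimes P$ is N-totally acyclic over $A$. Its completion is $P$, since completion kills any module on which some $a_i$ is invertible. This contradicts (C), and proves the claim.

Passing to the direct limit, $s'$ annihilates $h(\Gamma(\ba)\otimes F_\q)$ for all $F\in\Nt(R)$. The cone $Z$ of $\Gamma(\ba)\lto A$ is equivalent to a complex with $r$ terms, each a finite sum of modules $A_b$ with $b\in\q A$. All primes of these rings $A_b$ lie in $U$. So $s$ annihilates $h(F_\q)_b$, and $s^r$ annihilates $h(Z\otimes F_\q)$. Thus $s's^r$ works at $\q$, a contradiction.

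The two steps and Lemma \ref{lem:uniform} complete the proof.
\end{proof}

For $V\subseteq X$ let $\N^V(X)\subseteq\N(X)$ consist of the acyclic complexes which are $x$-acyclic for all $x\in V$. This is the kernel of a coproduct-preserving homological functor, and $\N^X(X)=\Nt(X)$.

\begin{corollary}\label{cor:V}
Let $V\subseteq X$ be closed under specialisation. All points of $V$ are stable if and only if they all satisfy \textup{(G)} and \textup{(C)}. In that case $\N^V(X)$ is closed under products in $\N(X)$.
\end{corollary}
\begin{proof}
Conditions (G) and (C) hold at $x$ if and only if they hold in every affine open neighbourhood of $x$. So the first claim follows from Propositions \ref{prop:necessary} and \ref{prop:sufficient} by noetherian induction.

For the second claim we reduce to the affine case as in \cite[Proposition 6.19]{MS}. The \v{C}ech complex of a finite affine cover builds each $F$, by a fixed finite sequence of triangles, from complexes $j_*(F|_U)$ with $U$ affine. Each $j_*$ preserves products. It sends $\N^{V\cap U}(U)$ into $\N^V(X)$, by the projection formula for an affine morphism.

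So let $X=\Spec R$, let $F_i\in\N^V(X)$, and let $\p\in V$ be generated by $\ba$. Each $K(\ba)\otimes F_i$ is N-totally acyclic, because $V(\p)\subseteq V$. Hence $K(\ba)\otimes\prod_iF_i$ is $\p$-acyclic, and by \ref{ch:koszul} so is $\prod_iF_i$.
\end{proof}

\begin{theorem}\label{thm:adjoint}
The following are equivalent:
\begin{itemize}
\item[(i)] The inclusion $\Nt(X)\lto\N(X)$ has a left adjoint.
\item[(ii)] Every point of $X$ is stable.
\item[(iii)] The closure of every non-Gorenstein point of $X$ is generically Gorenstein, and $\widehat F\in\Nt(\OO_{X,y})$ for all $y\in X$ and $F\in\Nt(\OO_{X,y})$.
\end{itemize}
\end{theorem}
\begin{proof}
The complexes $\widehat F$ in $(iii)$ are acyclic by Lemma \ref{lem:completion}, so $(iii)$ says that every point satisfies (G) and (C). Corollary \ref{cor:V} and \ref{ch:pure} therefore give $(iii)\Leftrightarrow(ii)\Rightarrow(i)$.

Assume $(i)$. Let $j:U\lto X$ be an affine open subset and let $F_i\in\Nt(U)$. Then $j_*\prod_iF_i\cong\prod_ij_*F_i$ is N-totally acyclic. So is its restriction $\prod_iF_i$ to $U$, which proves $(ii)$.
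\end{proof}

\begin{corollary}
Products of Gorenstein flat $R$-modules are Gorenstein flat if and only if $\Spec R$ satisfies Theorem \textup{\ref{thm:adjoint}(iii)}. If $R$ has Gorenstein formal fibres, this holds if and only if $\Spec R/\p$ is generically Gorenstein for every prime $\p$ such that $R_\p$ is not Gorenstein.
\end{corollary}
\begin{proof}
The Gorenstein flat modules are the syzygies of the N-totally acyclic complexes. They have no higher Tor with injective modules, so an acyclic complex of flat modules with Gorenstein flat syzygies is N-totally acyclic. Thus one class is closed under products if and only if the other is. The last claim follows from Proposition \ref{prop:fibres}.
\end{proof}

\section{Compact generation}

Every injective $R[\eps]$-module is a summand of one of the form $\Hom_R(R[\eps],I)\cong I[\eps]$, with $I$ injective over $R$. Hence a complex of flat $R[\eps]$-modules is N-totally acyclic over $R[\eps]$ if and only if it is so over $R$.

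\begin{theorem}\label{thm:eps}
The inclusion $\Nt(X)\lto\N(X)$ has a left adjoint if and only if $\Nt(X[\eps])$ is compactly generated.
\end{theorem}
\begin{proof}
If all points of $X$ are stable, then so are all points of $X[\eps]$, by the observation above. Then $\Nt(X[\eps])$ is compactly generated, by Theorem \ref{thm:adjoint} and \ref{ch:pure}.

For the converse, note that compact generation passes to affine open subsets, because restriction has a faithful right adjoint which preserves coproducts. So assume that $\Nt(R[\eps])$ is compactly generated, and let $M$ be a test complex at $\p\in\Spec R$. We must show that $\p$ is stable.

Let $\eps$ act as zero on $M$, and set $h^n(G)=H^n(G\otimes_{R[\eps]}M)$ for $G\in\N(R[\eps])$. The sequence $0\to M\to M[\eps]\to M\to0$ gives natural $R$-linear maps $\chi:h^n(G)\lto h^{n+1}(G)$. If $G$ is N-totally acyclic then $(G\otimes_RM)_\p$ is acyclic, so $\chi$ is bijective at $\p$.

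Let $Q$ be the complex with $\ZZ[\eps]$ in every degree and with differential $\eps$. Write $e_j$ for the generator in degree $j$, and let $\rho_n:Q\lto Q_n$ be the projection onto the part in degrees $\leq-n$. Over $\ZZ$, the complex $Q$ is contractible and $Q_n$ is homotopy equivalent to $\Sigma^n\ZZ$. Therefore
\[
G:=\Phi M\otimes_\ZZ Q\qquad\text{and}\qquad F\otimes_\ZZ Q_n\quad(F\in\Nt(R))
\]
are N-totally acyclic over $R[\eps]$. Since $Q/\eps Q$ has zero differential,
\[
h^*(G)=\bigoplus_{j\in\ZZ}H^*(\Phi M\otimes M)e_j,\qquad
h^*(F\otimes Q_n)=\bigoplus_{j\leq-n}H^*(F\otimes M)e_j .
\]
On $h^*(G)$ we have $\chi(ze_j)=\pm ze_{j+1}$, so $\chi$ is injective there.

Let $\iota\in H^0(\Phi M\otimes M)$ correspond to the identity of $\Phi M$. For a coproduct-preserving homological functor on a compactly generated category, every class comes from a compact object \cite[\S2]{Krause}. So there are a compact object $C$ of $\Nt(R[\eps])$, a map $\gamma:C\lto G$, and a class $w\in h^0(C)$ with $\gamma_*w=\iota e_0$. For each $n\geq1$ choose $s_n\in R\setminus\p$ and $w_n\in h^{-n}(C)$ with $\chi^nw_n=s_nw$. Then
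\[
\gamma_*w_n=\pm s_n\iota e_{-n}.
\]

Suppose that $\p$ is not stable. By Lemma \ref{lem:uniform} and \ref{ch:coeff} there are $F_n\in\Nt(R)$ and cochain maps $\alpha_n:\Phi M\lto F_n$ with $s_n\alpha_{n*}(\iota)\neq0$. Each element of $G$ involves only finitely many $e_j$. So the maps $\alpha_n\otimes\rho_n$ are the components of a cochain map
\[
G\lto\bigoplus_{n\geq1}F_n\otimes Q_n .
\]
The $n$th component of its composite with $\gamma$ sends $w_n$ to $\pm s_n\alpha_{n*}(\iota)e_{-n}\neq0$. Thus every component is nonzero, which contradicts the compactness of $C$.
\end{proof}

Following \cite[\S7]{MS}, call $x\in X$ a \emph{symmetric singularity} if $\Nt(\OO_{X,x})\neq0$. By restriction of scalars, the set of such points is closed under specialisation.

\begin{theorem}\label{thm:symmetric}
If every symmetric singularity of $X$ satisfies \textup{(G)} and \textup{(C)}, then $\Nt(X)$ is compactly generated.
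\end{theorem}
\begin{proof}
Let $V$ be the set of symmetric singularities. By Corollary \ref{cor:V} and \ref{ch:pure}, the category $\N^V(X)\supseteq\Nt(X)$ is compactly generated.

For $x\in V$ choose a perfect complex $P(x)$ whose support is the closure of $x$ \cite[Lemma 3.4]{Thomason}. Represent it and its dual $P(x)^*$ by bounded complexes of flat sheaves. Taking K-flat resolutions is a monoidal functor from the derived category to $\N(X)$ \cite[\S\S5--6]{Murfet}, so $P(x)\otimes-$ is left adjoint to $P(x)^*\otimes-$. Both functors send $\N^V(X)$ into $\Nt(X)$. Hence $P(x)\otimes C$ is compact in $\Nt(X)$ whenever $C$ is compact in $\N^V(X)$.

Suppose that $F\in\Nt(X)$ is right orthogonal to all these objects. For $x\in V$ we get $P(x)^*\otimes F=0$, so $F_x\otimes k(x)$ is acyclic. For $x\notin V$ the same is true by the definition of $V$. If $\mathscr{L}$ is a coherent sheaf then $K_x\otimes\mathscr{L}_x\in\Thick(k(x))$ for every $x$, so $F\otimes\mathscr{L}$ is acyclic by \ref{ch:koszul}. Thus $F$ is pure acyclic.
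\end{proof}

\begin{remark}
By Theorem \ref{thm:eps} and its proof, the converse of Theorem \ref{thm:symmetric} holds for schemes of the form $X[\eps]$. We do not know whether it holds for all schemes.
\end{remark}

Let $\cS(R)\subseteq\Db R$ be the thick subcategory of those $L$ with $K_\q\otimes L_\q\in\Thick(R_\q,J_\q)$ for every prime $\q$. The next result frees the affine case of \cite[Propositions 6.10, 6.11]{MS} from the dualising complex.

\begin{proposition}\label{prop:compacts}
The inclusion $\Nt(R)\lto\N(R)$ has a left adjoint if and only if $\Nt(R)=\cS(R)^\perp$. In that case the adjoint induces an equivalence up to direct summands from $(\Db R/\cS(R))^{\mathrm{op}}$ to the compact objects of $\Nt(R)$.
\end{proposition}
\begin{proof}
Write $\cS=\cS(R)$. By \ref{ch:koszul} and Lemma \ref{lem:point}, an object $L$ lies in $\cS$ if and only if $F\otimes L$ is acyclic for all $F\in\Nt(R)$. In view of \ref{ch:coeff}, it remains to prove that $\cS^\perp\subseteq\Nt(R)$ when all primes are stable.

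Objects of $\cS^\perp$ are acyclic. Suppose that $\p$ is maximal such that one of them is not $\p$-acyclic, and take $M$ and $s$ as in Lemma \ref{lem:uniform}. By Lemma \ref{lem:torsion}, the element $s$ annihilates the $s$-power torsion of $H^*(P\otimes M)$ for all $P\in\cS^\perp$. Let $\varphi:L\lto M$ be the fibre of $s^2:M\lto M$. By \ref{ch:coeff} we have $s\varphi=0$ in $\Db R/\cS$. So $s=\theta s^2$ for some endomorphism $\theta$ of $M$ in this quotient.

The endomorphism $1-\theta s$ induces the identity on $H^*(F\otimes M)$ for all $F\in\Nt(R)$. Its cone therefore lies in $\cS$, so it is invertible in the quotient. Since $s(1-\theta s)=0$, multiplication by $s$ on $M$ vanishes there. Hence every $P\in\cS^\perp$ is $\p$-acyclic, a contradiction.
\end{proof}

\section{Examples}

The first two examples show that neither half of Theorem \ref{thm:adjoint}(iii) can be dropped. In both, $S$ is a one-dimensional noetherian domain and
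\[
R=S[u,v]/(u,v)^2 .
\]
This ring is Cohen--Macaulay. It has a unique minimal prime $\p$, and $R_\p$ is not Gorenstein.

\begin{example}\label{ex:global}
Hochster's construction \cite{Hochster} gives an $S$ with infinitely many maximal ideals, such that the localisation at each of them is the local ring at the origin of $k'[t^3,t^4,t^5]$, for some field $k'$. Then $\Spec S$ is not generically Gorenstein, so (G) fails at $\p$. All local rings of $R$ are excellent, so (C) holds everywhere.
\end{example}

\begin{example}\label{ex:local}
Let $k=\mathbb{C}$, let $A=k[u,v]/(u,v)^2$, and let $\omega=\Hom_k(A,k)$. There is a local domain $S$ with $\widehat S\cong A\otimes_kk[[t]]$; see \cite{FR} or \cite{Lech}. Condition (G) holds everywhere on $\Spec R$, which has two points. We show that $\p$ is not stable, so that (C) fails by Theorem \ref{thm:adjoint}.

Since $A$ is not Gorenstein, there is an acyclic complex $G$ of free $A$-modules with $G\otimes_A\omega$ not acyclic. Let $G'=\Hom_A(G,A)$. By Matlis duality $G'\otimes_A\omega$ is acyclic and $G'$ is not. Tensor products of such pairs are also used in \cite{DH}. Over $\widehat R\cong A\otimes_kA\otimes_kk[[t]]$, consider the complexes of flat modules
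\[
F_n=G\otimes_kG'\otimes_k\big(k[[t]]\xrightarrow{\,t^n\,}k[[t]]\big).
\]
They are acyclic, because $G$ is. They become contractible on localising at $\p$. The injective envelope of the residue field of $R$ is $\omega\otimes_k\omega\otimes_k\big(k((t))/k[[t]]\big)$, and its tensor product with $F_n$ is acyclic because $G'\otimes_A\omega$ is. So $F_n\in\Nt(R)$.

The module $M=\Hom_S(R,S)$ is a test complex at $\p$, and
\[
H^*(F_n\otimes_RM)\cong H^*(G\otimes_A\omega)\otimes_kH^*(G')\otimes_kk[[t]]/(t^n).
\]
This $\widehat R$-module surjects onto $k[[t]]/(t^n)$. An element $s\notin\p$ is not nilpotent, so it has nonzero image in $k[[t]]$ and cannot annihilate all these modules. By Lemma \ref{lem:uniform}, the prime $\p$ is not stable.
\end{example}

\begin{corollary}\label{cor:noncompact}
Let $R$ be as in Example \textup{\ref{ex:global}} or \textup{\ref{ex:local}}. Then the stable category of Gorenstein projective modules over the one-dimensional Cohen--Macaulay ring $R[\eps]$ is not compactly generated. In the first case every local ring of $R[\eps]$ has a dualising complex, and in the second case $R[\eps]$ is local.
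\end{corollary}
\begin{proof}
The stable category is equivalent to the homotopy category of totally acyclic complexes of projectives, and hence to $\Nt(R[\eps])$ by \cite[Lemma 4.23]{MS}. Apply Theorems \ref{thm:adjoint} and \ref{thm:eps}.
\end{proof}

For the last two examples we use a standard observation. Let $(B,\n,k)$ be a non-Gorenstein local ring with an element $z\in\n\setminus\n^2$ such that $z\n=0$. Then $\Thick(B,J_\n)$ contains a finite module of infinite projective dimension. Let $L\subseteq\n B^r$ be its second syzygy in a minimal resolution. We have $zB^r\subseteq L$ and $zB^r\not\subseteq\n L$, so $k$ is a summand of $L$. Hence $F\otimes k$ is acyclic for every $F\in\Nt(B)$.

\begin{example}
In Examples \ref{ex:global} and \ref{ex:local} the observation applies to the artinian ring $R_\p$, so $\p$ is not a symmetric singularity. Closed points always satisfy (G) and (C). By Theorem \ref{thm:symmetric} the category $\Nt(R)$ is compactly generated, although its inclusion has no left adjoint. Thus $X[\eps]$ cannot be replaced by $X$ in Theorem \ref{thm:eps}.
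\end{example}

\begin{example}\label{ex:pinch}
Let $R$ be as in Example \ref{ex:local}, and let $B=R\ltimes k$ be the trivial extension by the residue field. Passing to $B$ changes neither the local ring at the generic point nor the formal fibre over it, and neither of these is Gorenstein. For $F\in\Nt(B)$ the complex $F\otimes k$ is acyclic, by the observation. So $\widehat F$ is pure acyclic by Lemma \ref{lem:completion}(ii). Thus $B$ satisfies (G) and (C), and $\Nt(B)\lto\N(B)$ has a left adjoint. The hypothesis on formal fibres in Proposition \ref{prop:fibres} is therefore not necessary.
\end{example}

\end{document}
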